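\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\hK}{\widehat K}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Modular forms modulo $p$:\\ the exact order of nilpotence of the Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
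Let $p\ge7$ be a prime and let $K$ be the space of modular forms modulo $p$ killed by $U_p$, of any level prime to $p$. We construct a basis of $K$ from the divided powers of $E_2(q)$ and $E_2(q^p)$. Each basis element has a code $[a,b]$, read from base-$p$ digits, and two Hecke operators lower the two entries of the code. This gives an exact formula $g(f)=h(f)+1$ for the order of nilpotence of every $f\in K$, taken with respect to the Hecke operators that vanish in low weight. It extends the formula of Nicolas and Serre for $p=2$ in level $1$. In a generic eigenspace, $g(f)$ is the least $g$ such that every product of $g$ operators $T_n-a_n$ kills $f$.
\end{small}

\section{Introduction}

Let $p\ge7$ be a prime and let $N\ge1$ be prime to $p$. Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$. We put
\[
e=p+1,\qquad A=E_{p-1},\qquad B=E_{p+1}.
\]
One has $A\equiv1$ and $B\equiv E_2 \pmod p$; we write $t$ for the reduction of $B$. Let $M\subset\F_p[[q]]$ be the algebra of modular forms modulo $p$ on $\Gamma_1(N)$, of all weights, and let
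\[
K=\Bigl\{\sum a_nq^n\in M:\ a_n=0\text{ whenever }p\mid n\Bigr\}.
\]

For $p=2$ and $N=1$, the odd powers of $\Delta$ form a basis of $K$. Nicolas and Serre (\cite{NS1}, with full proofs in \cite{Ni}) split the binary digits of the exponent into a code $[a,b]$. They show that $T_3$ and $T_5$ lower $a$ and $b$, and that the order of nilpotence is $a+b+1$.

We prove a theorem of the same shape for all $p\ge7$ and all $N$ (Theorem \ref{main}). Our basis is indexed by pairs $(n,f)$, where $n=\sum n_jp^j$ is an integer written in base $p$ and $f$ runs through a finite set. The element with index $(n,f)$ has order of nilpotence
\[
1+\epsilon+n_0+2n_1+p\,n_2+2p\,n_3+p^2n_4+2p^2n_5+\cdots,
\]
where $\epsilon\in\{0,1\}$ depends only on $f$. The order of a linear combination is the largest order of its terms.

For odd $p$ the $T_n$ need not be nilpotent, and forms of low weight may be congruent to each other. We therefore measure nilpotence with the operators that vanish in low weight, some of which count twice (\S\ref{order}). With this definition the theorem holds for all systems of eigenvalues. In \S\ref{eigen} we show that double counting is unnecessary for the systems of weight $8\le k\le p-5$. In the absence of congruences one then gets the order of nilpotence for the maximal ideal, as in \cite{NS1}. For the other systems we do not determine the order for the maximal ideal, and we do not treat $p=3,5$.

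Monsky \cite{Mo} adapted the code to $p=2$ in levels $3$ and $5$. For odd $p$ we know of no earlier exact formula. Bella\"iche--Khare \cite{BK} and Deo \cite{De} generalised the structure theorem of \cite{NS2} by other methods. Medvedovsky \cite{Me1,Me2} obtained sublinear upper bounds for small $p$; see also Boylan--Swati \cite{BS}. Truong \cite{Tr} proved a square-root upper bound for the filtration by $p$-power level.

The code and the domination order come from \cite{NS1}. The use of $B$ and of Frobenius at supersingular points follows \cite{Se2,Ed}. The logarithmic growth of $E_2$ is studied in \cite{CGJ,MST}. Our forms $\phi_j$ resemble the corrected powers of $v_2$ of Miller--Ravenel--Wilson \cite{MRW}.

\section{Preliminaries}

\subsection{The spaces $K_d$ and $\cF_m$}

We use the following standard facts (cf.\ \cite[\S\S4--5]{Gr}). The algebra $M$ is the ring of functions on $I\setminus S$, where $I$ is the Igusa curve and $S$ is the set of its supersingular points. The group $\F_p^\times$ acts on $I$ and defines the grading by the weight modulo $p-1$. It fixes the points of $S$ and acts on all their tangent lines by the same faithful character. The filtration $w(f)$ is the largest order of pole of $f$ on $S$. The function $t$ has a pole of order $e$ at every point of $S$. The differential $\eta=dq/q$ has zeros of order $p$ on $S$, simple poles at the cusps, and no other zero or pole.

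The derivation $\theta=q\,d/dq$ satisfies $\theta^p=\theta$ and $12\theta t=t^2-E_4$. One has $K=\theta M$ and $\theta^{p-1}=1$ on $K$. Moreover
\begin{equation}\label{theta}
w(\theta f)\le w(f)+e,\quad\text{with equality if }p\nmid w(f).
\end{equation}

\begin{small}
\noindent[If $N\le4$, we take the Igusa curve of $\Gamma_1(N)\cap\Gamma(3)$. All spaces are then spaces of invariants under the covering group, whose order is prime to $p$. Every operator, including the identity, is composed with the average over this group.]
\end{small}

\medskip
Let $\widehat M$ be the product of the local fields of $I$ over $\overline\F_p$ at the points of $S$, and let $\hK=\theta\widehat M$. We extend scalars when we compare $K$ with $\hK$. For $f\in\hK$ put
\[
\deg f=\frac1p\max_i w(\theta^if).
\]
This is an integer by \eqref{theta}. Let $K_d$ and $\hK_d$ be the subspaces on which $\deg\le d$, and put
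\[
\cF_m=K_{(m+1)e+1},\qquad \hF_m=\hK_{(m+1)e+1},\qquad L=\{f\in\hK: w(f)\le2p+1\}.
\]
An operator $R$ has \emph{degree} $\le n$ if $R\hK_d\subset\hK_{d+n}$ for all $d$. It has \emph{block degree} $\le n$ if $R\hF_m\subset\hF_{m+n}$ for all $m$.

\begin{lem}\label{basic}
{\rm(i)} $p\deg f-(p-2)e\le w(f)\le p\deg f$. In particular $L\subset\hK_p$.

{\rm(ii)} $\hK=K+L$.

{\rm(iii)} $K_2=0$.
\end{lem}

\begin{proof}
(i) follows from \eqref{theta} and $\theta^{p-1}=1$.

(ii) The divisor of $\eta$ shows that $H^1(I,\mathcal O(pS))=0$. Hence $\widehat M=M+\{w\le p\}$. Apply $\theta$.

(iii) Suppose that $f\in K_2$ is non-zero and homogeneous of weight $k$. The numbers $w_i=w(\theta^if)$ lie in $[0,2p]$ and are not $0$. If $p\nmid w_i$, then $w_{i+1}=w_i+e>p$, and \eqref{theta} forces $w_{i+1}=2p$. So all $w_i$ lie in $\{p-1,p,2p\}$. But $w_i\equiv k+2i\pmod{p-1}$ takes at least three values of the same parity.
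\end{proof}

The operator
\[
\tau=t^p\theta^{-1}
\]
is bijective on $\hK$ and raises the degree by exactly $e$. The graded module of $K$ is thus free over $\F_p[\tau]$. By Lemma \ref{basic} it coincides with that of $\hK$ in degrees $>p$. So $K$ has a finite $\F_p[\tau]$-basis $\cB$, with degrees in $[3,2p+1]$, such that the degree of a combination of the $\tau^nf$, $f\in\cB$, is the largest degree of its terms.

We write $\cB=\cB_0\sqcup\cB_1$, where $\cB_0$ consists of the elements of degree $\le p+2$. Then $\cF_m$ has as basis the $\tau^nf$ with $f\in\cB_\epsilon$ and $n+\epsilon\le m$.

\subsection{Hecke operators}

Let $\T$ be the $\F_p$-algebra generated by the $T_n$ with $p\nmid n$.

\begin{lem}\label{dual}
Let $P\subset K$ be a finite-dimensional $\T$-module.

{\rm(i)} An element of $K$ killed by the annihilator of $P$ lies in $P$.

{\rm(ii)} Every $\T$-linear map $P\to K$ is induced by an element of $\T$.
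\end{lem}

\begin{proof}
Since $a_1(T_nf)=a_n(f)$, the pairing $a_1(Tf)$ between $P$ and $\T/\mathrm{Ann}(P)$ is perfect. For $f$ as in (i), the linear form $T\mapsto a_1(Tf)$ comes from an element of $P$, which has the same coefficients as $f$. For a map $\lambda$ as in (ii), choose $T$ with $a_1\circ\lambda=a_1\circ T$ on $P$. Then $a_n\circ\lambda=a_n\circ T$ for all $n$.
\end{proof}

We write each $T\in\T$ as a sum $\sum_C\mu_C\,\pi_{1*}\pi_2^*$ with $\mu_C\in\F_p$. Here $C$ is a curve classifying isogenies of degree prime to $p$, and $\pi_1,\pi_2:C\to I$ are finite maps, \'etale above $S$. This expression makes $T$ act on $\hK$ without increasing $w$ or $\deg$.

The isogenies classified by $C$ are multiples of cyclic isogenies of some degree $\nu$. We identify functions on $I$ with functions on $C$ through $\pi_1$. Forms on $\Gamma_0(\nu)$ are also functions on $C$. For $\varphi$ of weight $2k$ and level $1$, put $\varphi|\nu=\nu^k\varphi(q^\nu)$. There is $\delta\in\F_p^\times$ such that, modulo $p$,
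\[
\pi_2^*\eta=\delta\eta,\qquad \delta^k\pi_2^*\varphi=\varphi|\nu .
\]
Indeed, on $\eta$ and on such $\varphi$, the map $\pi_2^*$ is $q\mapsto q^\nu$ up to the action of $\F_p^\times$.

For any form $\varphi$ of weight $2k$, with reduction $\bar\varphi$, we put
\[
\varphi*f=\bar\varphi^{\,p}\,\theta^{-k}f .
\]
This action is multiplicative in $\varphi$, and $E_2*f=\tau f$. It raises the degree by at most $w(\bar\varphi)$. For $\varphi$ of level $1$ one has
\begin{equation}\label{equiv}
\pi_2^*(\varphi*f)=(\varphi|\nu)*\pi_2^*f .
\end{equation}

The difference $\beta=E_2|\nu-E_2$ is a modular form of weight $2$ on $\Gamma_0(\nu)$. We put $R'=R\tau-\tau R$. By \eqref{equiv}, the $i$-th of the operators $T',T'',\dots$ is
\[
T_{i,0}:\ f\mapsto\sum\mu_C\,\pi_{1*}(\beta^i*\pi_2^*f),
\]
which has degree $\le2i$. In the same way $T\tau^p-\tau^pT$ has degree $\le2p$.

\subsection{Hecke operators at the supersingular points}

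A point of $C$ above $(x,x')\in S\times S$ gives an isomorphism $\gamma$ from the local field at $x'$ to the local field at $x$. Thus $T=\sum\mu_\gamma\gamma$ on $\hK$. Let $\cE(y)=\exp(\sum y^{p^i}/p^i)$ be the Artin--Hasse series.

\begin{lem}\label{local}
At each point of $S$ there is a uniformiser $z$ with the following properties. We write $Z=z^p$ and $Q_\xi=\cE(\xi z^e)$ for $\xi\in\F_p^\times$.

{\rm(i)} $\theta Q_\xi=\xi Q_\xi$ and $t=-12z^{-e}(1+O(z^{2p-2}))$.

{\rm(ii)} For each $\gamma$ there are a constant $\zeta$ with $\zeta^e=\delta$ and a series $U=uZ^2+u_1Z^e+O(Z^{2p})$ such that $\gamma z=\zeta^{1/p}z(1+O(z^{p-1}))$ and
\[
\gamma(Q_\xi Z^{-n})=\zeta^{-n}Q_{\delta\xi}Z^{-n}\bigl(\cE(\delta\xi U)(1+u^pZ^{p-1})^{-n}+O(Z^{2e})\bigr).
\]

{\rm(iii)} At this point of $C$ one has $\beta=12uz^{-2}+O(z^{p-3})$. Moreover $u^{p^2}=\kappa_xu$, where $\kappa_x\ne0$ depends only on $x$.
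\end{lem}

\begin{proof}
(i) Start with a uniformiser $z_0$ that is an eigenvector of $\F_p^\times$. Normalise the action so that $\xi$ multiplies $z_0$ by $\xi$; it then multiplies $\eta$ by $\xi^2$. Since $\theta^p=\theta$ and $\eta$ is regular, $\eta=dQ/Q$ for a principal unit $Q$. The principal units form a $\Z_p$-module. Projecting $Q$ to an eigenspace, we may assume that $\xi$ sends $Q$ to $Q^{[\xi^2]}$, where the brackets denote the Teichm\"uller lift.

Write $Q=\cE(y)$. As $\cE(y)^{[\xi]}=\cE(\xi y)$, we have $y\in z_0^2\overline\F_p[[z_0^{p-1}]]$. As $\eta$ vanishes to order $p$, the series $y$ has order $e$. Multiplying $Q$ by a $p$-th power $\cE(\lambda z_0^{2p})$, we remove the term in $z_0^{p-1}$ from $ty$. The constant term of $ty$ is $-12$, because $12\theta t=t^2-E_4$. Take $z=y^{1/e}$.

(ii) The quotient $\gamma Q_1/Q_\delta$ is a $p$-th power in the same eigenspace. So it equals $\cE(\delta U)$ with $U\in Z^2\overline\F_p[[Z^{p-1}]]$. The group law defined by $\cE$ is additive below degree $p$. Hence $\gamma z^e=\delta(z^e+uz^{2p})+O(z^{pe})$ and
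\[
\gamma z=\zeta^{1/p}z\bigl(1+uz^{p-1}+O(z^{p(p-1)})\bigr).
\]
The formula follows.

(iii) The first assertion follows from $\beta=\delta\gamma t-t$. The supersingular curve at $x$ has a model over $\F_{p^2}$ with Frobenius $-p$, and all its finite subgroups are rational. So the values of the forms $\beta$ on this curve, for a fixed rational differential, lie in $\F_{p^2}$. The numbers $12u$ are these values, up to a factor depending only on $x$.
\end{proof}

Thus $\hK_d$ is spanned topologically by the $Q_\xi Z^{-n}$ with $n\le d$. For a function $\varphi$ of $\gamma$, let $\Lambda_n(\varphi)$ be the family of sums $\sum\mu_\gamma\zeta^{-n}\varphi(\gamma)$, with one sum for each value of $(x,x',\delta)$. We have
\[
\Lambda_{n+e}(\varphi)=\delta^{-1}\Lambda_n(\varphi),\qquad\Lambda_n(\varphi)^p=\Lambda_{pn}(\varphi^p).
\]
So the vanishing of $\Lambda_n(\varphi)$ depends only on $n\bmod e$, and
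\begin{equation}\label{frob}
\Lambda_n(\varphi)=0\iff\Lambda_{-n}(\varphi^p)=0 .
\end{equation}
For $Q_\xi Z^{-n}$ placed at $x'$, Lemma \ref{local} gives
\begin{equation}\label{lead}
T_{i,0}(Q_\xi Z^{-n})=\sum_{x,\delta}\Bigl(\frac{12}{\delta\xi}\Bigr)^iQ_{\delta\xi}Z^{-n-2i}
\Bigl(\sum_{r=0}^2\frac{(\delta\xi)^r}{r!}\Lambda_n(u^{pi+r})Z^{2r}+O(Z^6)\Bigr).
\end{equation}
We denote by $\gamma_0$ the substitution $z\mapsto\zeta^{1/p}z$.

\subsection{The order of nilpotence}\label{order}

Put $J_0=\T$. Let $J_1$ and $J_2$ be the annihilators in $\T$ of $\cF_0$ and $\cF_1$ respectively. The \emph{order of nilpotence} $g(f)$ of a non-zero $f\in K$ is the least integer $g$ such that
\[
J_1^aJ_2^bf=0\quad\text{whenever}\quad a+2b\ge g .
\]

\begin{small}
\noindent[For $p=2$ and $N=1$, the analogue of $\cF_0$ is $\F_2\Delta$. Its annihilator is generated by the $T_\ell$, $\ell$ an odd prime.]
\end{small}

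\section{Calculation of the Hecke action: a binomial formula}

\subsection{The numbers $a(n)$, $b(n)$ and $h(n)$}

For $n=\sum n_jp^j$ with $0\le n_j<p$, put
\[
a(n)=\sum_in_{2i}p^i,\qquad b(n)=\sum_in_{2i+1}p^i,\qquad h(n)=a(n)+2b(n).
\]
The numbers $h_j=h(p^j)$ are $1,2,p,2p,p^2,\dots$ They satisfy
\begin{equation}\label{hj}
h_{j+2}=ph_j,\qquad h(p^j-1)=h_j+h_{j+1}-3,\qquad (p-2)h_j-h_{j+1}\ge3 .
\end{equation}

\subsection{Growth of $p$-adic forms}

Fix $\nu$ prime to $p$. A \emph{classical form} is a form of even weight on $\Gamma_0(\nu)$ with coefficients in $\Z_p$. The forms $A$ and $B$ have no common zero modulo $p$, and $H^1(\omega^k)=0$ for $k\ge2$. So the classical forms are a free $\Z_p[A,B]$-module, with a homogeneous basis $\mathcal C$ of weights $\le2p$. Modulo $p$, the $\psi t^n$ with $\psi\in\mathcal C$ form a basis of the forms of even weight, adapted to $w$.

For even $k$, let $\cM_k\subset\Z_p[[q]]$ be the $p$-adic closure of the set of $\psi A^m$, where $m\in\Z$ and $\psi$ is classical of weight $k-m(p-1)$. One has $\cM_k\cap p\Z_p[[q]]=p\cM_k$. Put $\cM=\bigoplus\cM_k$. All our identities in $\cM$ are homogeneous, and \emph{we omit the powers of $A$ that make them so}.

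We say that $\varphi$ has \emph{growth} $d_v$ if $\varphi=\sum_{v\ge0}p^v\psi_v$ with $\psi_v$ classical of weight $\le d_v$. We put $V\varphi=\varphi(q^p)$ and $E^*=E_2-pVE_2$.

\begin{lem}\label{growth}
{\rm(i)} If $\psi$ is classical of weight $k$, then $V\psi$ has growth $pk+pv$. The form $E^*$ has growth $e+pv$.

{\rm(ii)} If $\varphi$ has growth $k+\lambda v$ with $\lambda\ge p$, then $V\varphi$ has growth $p(k+\lambda v)$.
\end{lem}

\begin{proof}
(i) We use the trace argument of \cite[\S3]{Se1}. Choose $\sigma\in\Gamma_0(\nu)$ whose lower right entry is divisible by $p$. For a form $\varphi$ of weight $k$ on $\Gamma_0(\nu p)$, let $v_0(\varphi)$ be the valuation of the expansion of $\varphi|_k\sigma$ in $q^{1/p}$. The trace of $\varphi$ to $\Gamma_0(\nu)$ differs from $\varphi$ by a series of valuation $\ge1+v_0(\varphi)$. We have $v_0(V\psi)\ge-k$ and $v_0(E^*)\ge-1$. The form $G=A-p^{p-1}VA$ has $v_0(G)\ge1$.

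Call $d=k+m(p-1)$ a \emph{bound} for $\varphi$ if $\varphi\in\Z_p[[q]]$, $m\ge0$ and $v_0(\varphi)\ge-m$. Expand
\[
\varphi A^m=\sum_i\binom mip^{(p-1)i}\varphi G^{m-i}(VA)^i .
\]
The form $\varphi G^{m-i}(VA)^i$ has $v_0\ge-pi$, so it has the bound $d+p(p-1)i$. The term $\varphi G^m$ is the sum of its trace, which is classical of weight $d$, and of $p$ times a form with bound $d+p-1$. Thus $\varphi A^m$ is a classical form of weight $d$ plus terms $p^v\varphi_v$, where $v\ge1$ and $\varphi_v$ has a bound $\le d+pv$. By iteration, $\varphi$ has growth $d+pv$.

(ii) By (i) and $VA\equiv1$, the forms $(VA/A)^{\pm1}$ have growth $p^2v$. Apply $V$ to each term $p^v\psi_vA^{m}$ of $\varphi$.
\end{proof}

\subsection{The forms $\phi_j$ and $\Phi_n$}

We shall define forms $\phi_0,\phi_1,\dots$ A \emph{monomial} is an expression $p^v\psi\prod\phi_j^{n_j}$ with $\psi$ classical and $v,n_j\ge0$. Its \emph{size} is
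\[
\wt\psi+e\Bigl(\sum n_jh_j-v\Bigr).
\]
If the $n_j$ are the digits of $n$, we put
\[
\Phi_n=\Phi_{a(n),b(n)}=\prod_j\phi_j^{n_j}/n_j!\,.
\]
We put $\Phi_{a,b}=0$ if $a<0$ or $b<0$.

\begin{prop}\label{phi}
There are forms $\phi_j\in\cM_{2p^{\lfloor j/2\rfloor}}$ of level $1$ such that $\phi_0=E_2$, $\phi_1=VE_2$, $w(\bar\phi_j-t^{p^j})<ep^j$, and
\begin{equation}\label{rel}
\phi_j^p+p\,\phi_{j+2}=\phi_{j+1}+\rho_j .
\end{equation}
Here $\rho_0=0$, and the right side is a finite sum of monomials in $\phi_0,\dots,\phi_{j+1}$ of size $\le e(ph_j-4)$.
\end{prop}

\begin{proof}
We construct the $\phi_j$ by induction, with the stronger property
\begin{equation}\label{polygon}
\phi_j=\sum_{v\ge0}p^v\bigl(B^{p^{j+v}}+r_v\bigr),\qquad r_v\text{ classical},\quad\wt r_v\le(2p+1)p^{j+v-1}.
\end{equation}
For $j=0,1$ we have $\phi_j=\sum_ip^iV^{i+j}E^*$. The form $V^{i+j}E^*$ is congruent to $B^{p^{i+j}}$ and has growth $p^{i+j}(e+pv)$. This gives \eqref{polygon}.

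Suppose $\phi_0,\dots,\phi_{j+1}$ constructed. The form $\bar\phi_j^p-\bar\phi_{j+1}$ has filtration $\le(2p+1)p^j$. It is therefore a combination of reductions of forms $\psi\Phi_n$, with $\psi\in\mathcal C$ of level $1$ and $\wt\psi+en\le(2p+1)p^j$. Let $\rho_j$ be a lift of this combination. Here $n<2p^j$, so by \eqref{hj} the size of $\psi\Phi_n$ is at most
\[
e(2h_j+h_{j+1}-1)\le e(ph_j-4).
\]
The same bound holds for $\phi_{j+1}$. Define $\phi_{j+2}$ by \eqref{rel}.

Each $\phi_i$ has growth $ep^i+ep^i(p^v-1)$, and $p^v-1$ is superadditive in $v$. So $\phi_j^p$ and $\rho_j$ have growth $ep^j(p+p^v-1)$. For $v\ge1$ this is at most $(2p+1)p^{j+v}$. Hence
\[
p\,\phi_{j+2}=r+\sum_{v\ge1}p^v\bigl(B^{p^{j+1+v}}+r'_v\bigr),\qquad \wt r\le ep^{j+1},\quad\wt r'_v\le(2p+1)p^{j+v}.
\]
The classical form $r$ is divisible by $p$, and \eqref{polygon} follows for $j+2$.
\end{proof}

Let $\Fil_d\subset\cM$ be the set of $p$-adically convergent sums of monomials of size $\le d$.

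\begin{lem}\label{sat}
$\Fil_d\cap p\cM=p\Fil_{d+e}$.
\end{lem}

\begin{proof}
The $\psi\Phi_n$ with $\psi\in\mathcal C$ are linearly independent modulo $p$. So it suffices to show that a monomial of size $d$, with $v=0$, is congruent modulo $p\Fil_{d+e}$ to a combination of the $\psi\Phi_n$ of size $\le d$. We use induction on $d$.

Since $\phi_0=E^*+p\phi_1$, Lemma \ref{growth} gives $B\in\phi_0+p\Fil_{2e}$. We may thus assume $\psi\in\mathcal C$. If some $n_j\ge p$, we replace $\phi_j^p$ using \eqref{rel}. This gives a term of $p\Fil_d$ and monomials of smaller size.
\end{proof}

For $\varphi\in\cM[1/p]$ we write $H(\varphi)\le d$ if $p^m\varphi\in\Fil_{d-em}$ for some $m$. Then
\[
H(\varphi\varphi')\le H(\varphi)+H(\varphi'),\qquad H(\varphi/p)=H(\varphi)+e .
\]
By Lemma \ref{sat}, an element of $\cM$ with $H\le d$ lies in $\Fil_d$.

\subsection{The binomial formula}

Put $c=V\beta$. Then $\phi_0|\nu=\phi_0+\beta$ and $\phi_1|\nu=\phi_1+c$, with $H(\beta)\le2$ and $H(c)\le2p$. Using the basis $\mathcal C$, write
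\begin{equation}\label{alpha}
\beta^{p^2}=\alpha B^p+\alpha',\qquad\wt\alpha=p(p-1),\quad\wt\alpha'\le2p+(p-1)e .
\end{equation}
For $0\le l<p^2$, we write $l=l_0+pl_1$ in base $p$.

\begin{prop}\label{binom}
Modulo $p\cM+\Fil_{e(a+2b-3)}$, one has
\[
\Phi_{a,b}|\nu\equiv\sum_{i<p,\ l<p^2}\frac{\beta^ic^{l_0}\alpha^{l_1}}{i!\,l_0!\,l_1!}\,\phi_2^{l_1}\,\Phi_{a-i,b-l}.
\]
\end{prop}

\begin{proof}
We first show that $\varphi\mapsto\varphi|\nu$, from level $1$ to level $\nu$, does not increase $H$. It preserves classical forms. It maps $A^{\pm1}$ into $\Fil_0$, since $A(q^\nu)\equiv A$. It remains to check that $H(\phi_j|\nu-\phi_j)\le eh_j-2$. This holds for $j=0,1$. If it holds up to $j+1$, then
\[
H\bigl(((\phi_j|\nu)^p-\phi_j^p)/p\bigr)\le eph_j-\min(2,2p-e)=eph_j-2 .
\]
Also $(\phi_{j+1}+\rho_j)/p$ and its transform have $H\le e(ph_j-3)$. So it holds for $j+2$.

Write $\varphi\sim_r\varphi'$ if both forms have $H\le er$ and $H(\varphi-\varphi')\le e(r-3)$. Such relations can be multiplied, the indices being added. They imply $H((\varphi^p-\varphi'^p)/p)\le e(pr-3)$. By \eqref{rel}, $\phi_{j+2}\sim_{ph_j}\phi_j^p/(-p)$. Now $a!/(-p)^{v_p(a!)}$ is congruent modulo $p$ to the product of the factorials of the digits of $a$. Hence
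\begin{equation}\label{pd}
\Phi_{a,b}\sim_{a+2b}\lambda_{a,b}\,\frac{\phi_0^a\phi_1^b}{a!\,b!},\qquad\lambda_{a,b}\in1+p\Z_p .
\end{equation}
We transform \eqref{pd}, expand, and apply \eqref{pd} again. Up to factors in $1+p\Z_p$ in each term, we get
\[
\Phi_{a,b}|\nu\sim_{a+2b}\sum_{i,l}\frac{\beta^i}{i!}\,\frac{c^l}{l!}\,\Phi_{a-i,b-l},
\]
provided that $H(\beta^i/i!)\le ei$ and $H(c^l/l!)\le2el$. Since $e/(p-1)\le4/3$, we have in fact
\[
H(\beta^i/i!)\le10i/3,\qquad H(c^l/l!)\le2el-2l/3 .
\]
These bounds also allow us to drop the terms with $i\ge p$ or $l\ge p^2$.

Finally $c^p\equiv\beta^{p^2}$ and $B^p\equiv\phi_0^p=\phi_1-p\phi_2$ modulo $p^2$. So
\[
c^p/(-p)=\chi-(\alpha\phi_1+\alpha')/p,\qquad\chi\in\alpha\phi_2+p\cM .
\]
The last fraction has $H\le\max(p(p-1)+3e,\,2p+pe)\le e(2p-3)$. Hence $c^p/(-p)\sim_{2p}\chi$. After this substitution all terms are integral, and Lemma \ref{sat} concludes the proof.
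\end{proof}

\subsection{The function $h$ on $K$}

By Proposition \ref{phi}, $\Phi_n*f$ is a non-zero multiple of $\tau^nf$ plus terms of lower degree. So the $\Phi_{a,b}*f$, $f\in\cB$, form a basis of $K$. For $f\in\cB_\epsilon$, the \emph{code} of $\Phi_{a,b}*f$ is $[a+\epsilon,b]$.

We write $[a,b]\prec[a',b']$ if $a+2b<a'+2b'$, or if these numbers are equal and $b<b'$. The \emph{dominant code} of $F\ne0$ is the largest code $[a,b]$ occurring in $F$. We put $h(F)=a+2b$ and $h(0)=-\infty$.

\begin{lem}\label{code}
Let $f\in\cF_m$, and let $n_j\ge0$ be arbitrary. Put $a=\sum n_{2i}p^i$ and $b=\sum n_{2i+1}p^i$. All codes occurring in $F=(\prod\phi_j^{n_j})*f$ are $\preccurlyeq[a+m,b]$. If some $n_j\ge p$, then $h(F)<m+a+2b$.
\end{lem}

\begin{proof}
We use induction on $m+a+2b$. As $\tau=\phi_0*$, we may assume $f\in\cB$. If all $n_j<p$ there is nothing to prove. Otherwise we replace $\phi_j^p$ by $\phi_{j+1}+\rho_j$. A classical form of weight $\le em'$ maps $\cF_m$ into $\cF_{m+m'}$. So Proposition \ref{phi} expresses $F$ by terms with a smaller value of $m+a+2b$.
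\end{proof}

For $T\in\T$, and with $\alpha$ placed in weight $0$, put
\[
T_{i,l}f=\sum\mu_C\,\pi_{1*}\bigl(\beta^ic^{l_0}\alpha^{l_1}*\pi_2^*f\bigr).
\]
This operator preserves $K$ and has degree $\le2i+2pl-pel_1$. One has $T_{i+1,l}=(T_{i,l})'$ and $T_{0,1}=T\tau^p-\tau^pT$.

\begin{prop}\label{hecke}
Let $f\in\cF_m$. Up to a form with $h\le m+a+2b-3$,
\begin{equation}\label{TF}
T(\Phi_{a,b}*f)=\sum_{i<p,\ l<p^2}\frac1{i!\,l_0!\,l_1!}\,\phi_2^{l_1}\Phi_{a-i,b-l}*T_{i,l}f .
\end{equation}
The codes in the term $(i,l)$ are $\preccurlyeq[a+m+2l-s,\,b-l]$ as soon as
\begin{equation}\label{cond}
T_{i,l}\text{ has block degree}\le i+2l-pl_1-s .
\end{equation}
This condition holds if $(p-1)i+2l\ge se$.
\end{prop}

\begin{proof}
Combine \eqref{equiv} with Proposition \ref{binom}. The $\phi_j$ have level $1$, so their action commutes with $\pi_{1*}$. For $\psi$ classical of level $\nu$, the form $\pi_{1*}(\psi*\pi_2^*f)$ lies in $K$ and has degree $\le\deg f+\wt\psi$. Now apply Lemma \ref{code}. The last assertion follows from the bound on the degree of $T_{i,l}$.
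\end{proof}

\section{The Hecke operators $X$ and $Y$}

\subsection{Three lemmas}

\begin{lem}\label{window}
If $T\in\T$ kills $K_d$ with $d\ge p$, then $T\hK_d\subset\hK_2$.
\end{lem}

\begin{proof}
The operator $\theta^iT\theta^{-i}=\sum\mu_\gamma\delta^i\gamma$ kills $K_d$ and preserves $L$. It therefore maps $\hK_d=K_d+L$ into $L$. So $w(\theta^iTf)\le2p+1$ for all $f\in\hK_d$ and all $i$.
\end{proof}

\begin{lem}\label{period}
Suppose that $R\hF_m\subset\hF_{m+n}$ for one $m$, and that $R'$ has block degree $\le n+1$. Then $R$ has block degree $\le n$.
\end{lem}

\begin{proof}
The relation $R\tau=\tau R+R'$ shows that the inclusions for $m$ and $m+1$ are equivalent.
\end{proof}

\begin{lem}\label{twist}
Let $s=1$ or $2$. If $T\in\T$ has block degree $\le-s$, then \eqref{cond} holds for all $(i,l)$.
\end{lem}

\begin{proof}
We first show that $T^{(l)}=\sum\mu_\gamma(uZ^2)^l\gamma$ has block degree $\le-s$ for $l\ge1$. The hypothesis says that $T(Q_\xi Z^{-n})\in\hK_{n-d}$, for an integer $d\le2e$ depending only on $n\bmod e$. By Lemma \ref{local}, this means that
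\[
\Lambda_n\bigl(\cE(\xi U)(1+u^pZ^{p-1})^{-n}\bigr)\equiv0\pmod{Z^d}\qquad\text{for all }\xi .
\]
In a fixed class modulo $e$, the integer $n$ takes all values modulo $p$. Hence
\[
\Lambda_n\bigl(\cE(\xi U)(u^pZ^{p-1})^j\bigr)\equiv0\pmod{Z^d}\qquad\text{for all }j\ge0 .
\]
We separate the characters of $\xi\in\F_p^\times$. For $1\le r\le p-2$, the component of $\cE(\xi U)$ on $\xi^r$ is
\[
\bigl(u^rZ^{2r}+ru^{r-1}u_1Z^{2r+p-1}\bigr)/r!+O(Z^{2r+2p-2}).
\]
The component on the trivial character is $1-u^{p-1}Z^{2p-2}+\cdots$. Consequently
\[
\Lambda_n\bigl(u^ru_1^k(u^p)^j\bigr)=0\quad\text{if}\quad2r+ek+(p-1)j<d,
\]
at least for $r\le p-1$. The only other case is $r=p$, $k=j=0$, and it follows from the case $r=k=0$, $j=1$. Modulo $Z^d$, the coefficients of $(uZ^2)^l\cE(\xi U)(1+u^pZ^{p-1})^{-n}$ are combinations of these monomials. This proves the claim.

By Lemma \ref{local}(iii) and \eqref{alpha},
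\[
(\bar c^{\,l_0}\bar\alpha^{l_1})^p=t^{-p^2l_1}Z^{-2pl}\bigl((12\kappa_xu)^l+O(Z^{2e})\bigr).
\]
Therefore
\begin{equation}\label{T0l}
T_{0,l}=t^{-p^2l_1}Z^{-2el}\theta^{-l_0}\bigl((12\kappa_x)^lT^{(l)}+R\bigr),
\end{equation}
where $R$ has degree $\le-2e$. This gives \eqref{cond} for $i=0$. Each commutator with $\tau$ raises the block degree by at most $1$.
\end{proof}

\subsection{The ideal $J_1$ and the operator $X$}

\begin{prop}\label{J1}
Every $T\in J_1$ has block degree $\le-1$.
\end{prop}

\begin{proof}
By Lemma \ref{window} and \eqref{lead}, $\Lambda_n(1)=0$ for $3\le n\le p+2$. By \eqref{frob} this holds for all $n$. So each $\theta^iT\theta^{-i}$ lowers $w$ by at least $p-1$. The proof of Lemma \ref{window} now gives $T\hK_{p+2}\subset\hK_1$, that is, $T\hF_0\subset\hF_{-1}$.

We also have $\Lambda_n(u)=0$ for $n=p,p+1$. Hence $\Lambda_n(u^p)=0$ for $n\equiv0,1\pmod e$. By \eqref{lead}, $T'$ has block degree $\le0$. Apply Lemma \ref{period}.
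\end{proof}

The sum $K_{p+3}+\tau K_{p+1}$ is direct, because $K_2=0$. Since $T\tau=\tau T+T'$, it is a $\T$-module, and the map $f_0+\tau f_1\mapsto f_1$ is $\T$-linear. By Lemma \ref{dual} we can choose $X\in\T$ inducing this map. Then $X\in J_1$, and $X'=1$ on $K_{p+1}$.

\begin{lem}\label{Xlem}
{\rm(i)} $X\hK_{2p+1}\subset\hK_p$.

{\rm(ii)} $X''\hK_p\subset\hK_{p+2}$ and $X''\hK_{2p+1}\subset\hK_{2p+3}$.

{\rm(iii)} $X'-1$ has degree $<0$, and $\kappa_x=1$ for all $x$.
\end{lem}

\begin{proof}
(i) Let $T$ kill $K_p$. Lemma \ref{window} and $T\tau=\tau T+T'$ give $TK_{2p+1}\subset K_{p+3}$. So $T$ kills $XK_{2p+1}$. By Lemma \ref{dual}, $XK_{2p+1}\subset K_p$. Finally $\hK_{2p+1}=K_{2p+1}+\hK_p$.

(ii) Lemma \ref{window} gives $X\hK_{p+3}\subset\hK_2$. So the sums attached to $X$ satisfy $\Lambda_n(u^2)=0$ for $n=p+2,p+3$. Hence $\Lambda_n(u^{2p})=0$ for $n\equiv p-1,p\pmod e$. Apply \eqref{lead}.

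(iii) The same inclusion and (i) give $\Lambda_n(u)=0$ for $5\le n\le p+5$. Hence $\Lambda_n(u^p)=0$ for all $n$. By Lemma \ref{local}, up to an operator of degree $\le3-p$,
\[
X'=\sum_\gamma\mu_\gamma\sum_{1\le r<(p-1)/2}\frac{12u^{p+r}}{r!}(Z^2\theta)^{r-1}\gamma_0 .
\]
The right side does not increase $w$. So $X'-1$ maps $\hK_{p+1}=K_{p+1}+L$ into $L+\hK_3\subset\{w\le3p\}$. The same holds for its conjugates by powers of $\theta$. Therefore
\begin{equation}\label{Xprime}
(X'-1)\hK_{p+1}\subset\hK_3 .
\end{equation}
Let $\Lambda_n^0$ be the family $\Lambda_n(1)$ attached to the identity operator. By \eqref{lead} and \eqref{Xprime}, $12\Lambda_n(u^{p+1})=\Lambda_n^0$ for $n\equiv4,\dots,p+1\pmod e$. Taking $p$-th powers gives $12\kappa_x\Lambda_{pn}(u^{p+1})=\Lambda^0_{pn}$. The case $n=e$ shows that $\kappa_x=1$. The cases $n=p,p-1,p-2$ then give the missing classes $1,2,3$.
\end{proof}

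\begin{prop}\label{X}
If $F$ has dominant code $[a,b]$ with $a\ge2$, then $XF$ has dominant code $[a-1,b]$.
\end{prop}

\begin{proof}
By Proposition \ref{J1} and Lemma \ref{twist}, we may use Proposition \ref{hecke} with $s=1$. So all codes of $XF$ are $\preccurlyeq[a-1,b]$. We compute modulo the codes $\prec[a-1,b]$, and may assume that
\[
F=\Phi_{a,b}*f_0+\Phi_{a-1,b}*f_1,
\]
with $f_\epsilon$ in the span of $\cB_\epsilon$. In \eqref{TF}, the terms with $l\ge1$ or $i\ge3$ are negligible. So is the term containing $X''f_1$, by Lemma \ref{Xlem}(ii). As $Xf_0=0$, we get
\[
XF\equiv\Phi_{a-1,b}*(X'f_0+Xf_1)+\Phi_{a-2,b}*(X'f_1+\tfrac12X''f_0).
\]
The last bracket lies in $K_{2p+1}$. Modulo $\cF_0$, write it as $f_2+\tau f_3$, with $f_2$ in the span of $\cB_1$ and $f_3\in K_p$. By Lemma \ref{code},
\[
XF\equiv\Phi_{a-1,b}*\bigl(X'f_0+Xf_1+(a-1)f_3\bigr)+\Phi_{a-2,b}*f_2 .
\]

Suppose that this vanishes. Then $f_2=0$, and $X'f_0=-Xf_1-(a-1)f_3$ lies in $K_p$. By Lemma \ref{Xlem}, $f_0\in K_p$ and $X''f_0\in\cF_0$. So $X'f_1\equiv\tau f_3$ modulo $\cF_0$. If $f_1\ne0$, it follows that $\deg(f_1-\tau f_3)<\deg f_1$, contrary to the choice of $\cB$. Hence $f_1=0$, then $f_3=0$, then $f_0=0$. This contradicts $F\ne0$.
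\end{proof}

\subsection{The ideal $J_2$ and the operator $Y$}

\begin{prop}\label{J2}
Every $T\in J_2$ has block degree $\le-2$.
\end{prop}

\begin{proof}
We have $J_1T\cF_2\subset T\cF_1=0$. So $T\cF_2\subset\cF_0$ by Lemma \ref{dual}. Next, $T\cF_3\subset\cF_2$ and $XT\cF_3\subset T\cF_2\subset\cF_0$. So $T\cF_3\subset\cF_1$ by Proposition \ref{X}. Since $\hF_m=\cF_m+\hF_0$ and $T\in J_1$, we obtain $T\hF_m\subset\hF_{m-2}$ for $m=1,2,3$.

It follows that $T'\hF_1\subset\hF_0$ and $T''\hF_1\subset\hF_1$. The operator $T'''$ has degree $\le6\le e$, hence block degree $\le1$. Apply Lemma \ref{period} to $T''$, $T'$ and $T$ in turn.
\end{proof}

The sum $K_{pe+2}+\tau^pK_{pe+2-2p}$ is again direct and stable under $\T$. As before, we can choose $Y\in\T$ inducing $f_0+\tau^pf_1\mapsto f_1$ on it. Then $Y\in J_2$.

\begin{prop}\label{Y}
If $F$ has dominant code $[a,b]$ with $b\ge1$, then $YF$ has dominant code $[a,b-1]$.
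\end{prop}

\begin{proof}
Let $f\in\cB_\epsilon$. For $i\le3$ we have $\deg\tau^if\le5e-1\le pe+2-2p$. On these forms $Y=0$ and $Y_{0,1}=1$. So among the terms of \eqref{TF} with $i\le3$ and $l\le1$, only the term $(0,1)$ remains. The terms with $i\ge4$ satisfy \eqref{cond} with $s=3$. Those with $l\ge2$ satisfy it with $s=2$, by Proposition \ref{J2} and Lemma \ref{twist}. Hence, for all $a',b'\ge0$,
\[
Y(\Phi_{a',b'}*f)=\Phi_{a',b'-1}*f+(\text{terms of code}\prec[a'+\epsilon,b'-1]).\qedhere
\]
\end{proof}

\section{Determination of the order of nilpotence}

\subsection{Calculation of $g(F)$}

\begin{theorem}\label{main}
Let $p\ge7$, let $N$ be prime to $p$, and let $F\in K$ be non-zero, with dominant code $[a,b]$.

{\rm(i)} For $s=0,1,2$ and $T\in J_s$, one has $h(TF)\le h(F)-s$.

{\rm(ii)} If $a\ge2$, the dominant code of $XF$ is $[a-1,b]$.

{\rm(iii)} If $b\ge1$, the dominant code of $YF$ is $[a,b-1]$.

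{\rm(iv)} One has $J_1^aJ_2^bF\ne0$, and
\[
g(F)=h(F)+1=a+2b+1 .
\]
\end{theorem}

\begin{proof}
Condition \eqref{cond} is automatic for $s=0$. For $s=1,2$ it holds by Lemma \ref{twist} and Propositions \ref{J1} and \ref{J2}. So (i) follows from Proposition \ref{hecke}. It implies $g(F)\le h(F)+1$. Assertions (ii) and (iii) are Propositions \ref{X} and \ref{Y}.

By (iii), $Y^bF$ has dominant code $[a,0]$, and so is not zero. If $a\ge1$, then $X^{a-1}Y^bF$ has dominant code $[1,0]$, so it is not in $\cF_0$. By Lemma \ref{dual}, it is not killed by $J_1$. This proves (iv).
\end{proof}

In particular, $h$ does not depend on the choices made in its definition.

\subsection{Generalised eigenspaces}\label{eigen}

We extend scalars to $\overline\F_p$. Let $f_0=\sum a_nq^n$ be a normalised cuspidal eigenform of weight $k$ and level $N$. Let $\m$ be the ideal generated by the $T_n-a_n$ with $p\nmid n$. Let $K_\m\subset K$ be the generalised eigenspace.

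\begin{theorem}\label{generic}
Suppose that $8\le k\le p-5$. For every non-zero $F\in K_\m$, the least $g$ such that $J_1^gF=0$ is $h(F)+1$.
\end{theorem}

\begin{proof}
The form $f=\theta^{p-1}f_0$ spans the kernel of $\m$ in $K$. By \cite[Prop.~3.3]{Ed}, exactly two of the numbers $w(\theta^if)$, $i\bmod(p-1)$, are divisible by $p$. One is $p(e-k)$. The other is $pk$ if $a_p\ne0$, and $p(k-2)$ if $a_p=0$. Both exceed $5p$, and $6\le\deg f\le p-5$.

Let $\lambda\in\overline\F_p^\times$ have order $2(p-1)$. Define two operators on $\hK$ by
\[
\iota(Q_\xi Z^{-n})=\lambda^{-n}Q_{\lambda^2\xi}Z^{-n},\qquad D(Q_\xi Z^{-n})=nQ_\xi Z^{-n}.
\]
The operator $\iota$ commutes with $Z^2\theta$, $\gamma_0$ and $D$, and anticommutes with $Z^{p-1}$. So it commutes with Hecke operators up to degree $\le1-p$. It anticommutes with $\tau$ up to degree $\le3-p$. Put $W=K+\hK_5$.

\smallskip
\emph{Step 1: $\iota^{\pm1}f\notin W$.} Suppose that $\iota^{\pm1}f\equiv f_1$ modulo $\hK_5$, with $f_1\in K$. Applying a Hecke projector, we may assume $f_1\in K_\m$. Then $\m f_1\subset K_5\cap K_\m$. This module is zero, since it does not contain $f$. So $f_1$ is a multiple of $f$, and $f$ is an eigenvector of $\iota$ modulo $\hK_5$.

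Put $\omega_m=\sum_\xi\xi^{-m}Q_\xi$. Then $\theta\omega_m=\omega_{m-1}$, and $w(\omega_m)=-me$ for $0\le m\le p-2$. The operator $\iota$ multiplies $\omega_mZ^{-n}$ by $\lambda^{2m-n}$. Hence, with $n=\deg f$ and a single value of $m$,
\[
f\equiv\sum_{j\ge0}c_j(Z^2\theta)^j\omega_mZ^{-n}\pmod{\hK_5},
\]
where the $c_j$ are functions on $S$ and $c_0\ne0$. The operator $Z^2\theta$ lowers $w$. So if $w(\theta^if)>5p$, then $w(\theta^if)=pn-m'e$, where $m'\in[0,p-2]$ is congruent to $m-i$ modulo $p-1$. This is divisible by $p$ for only one class $i$, a contradiction.

\smallskip
\emph{Step 2: there is $T\in J_1$ such that $T\cF_2\subset\tau W$ and $T\tau^pf\notin\tau W$.} Choose $F_1\in K$ congruent to $\tau\iota^{-1}f$ modulo $\hK_p$. Then $\m F_1\subset K_p$. By Step 1, $F_1$ is not in the $\T$-module $P=K_{p+6}+\tau K_{p+4}$. By Lemma \ref{dual}, there is $T$ with $TP=0$ and $TF_1=f$.

Lemma \ref{window} gives $T\hK_{p+6}\subset\hK_2$, so $\Lambda_n(u)=0$ for all $n$. This applies to every operator killing $P$, and $P$ is defined over $\F_p$. So \eqref{frob} gives $\Lambda_n(u^p)=0$ for all $n$. As $T'$ kills $K_{p+4}$, the proof of \eqref{Xprime} gives $T'\hK_{p+4}\subset\hK_3$. From $\tau T=T\tau-T'$ we deduce
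\begin{equation}\label{aux}
\tau T\hK_{p+2}\subset W,\qquad\tau T\iota^{-1}f\equiv f\pmod{\hK_3}.
\end{equation}
Since $T\tau^2=\tau^2T+2\tau T'+T''$, it follows that $T\cF_2\subset\tau W$.

Up to degree $\le2-2p$, Lemma \ref{local} gives $T=R_0+R_1+R_2$, where
\begin{gather*}
R_0=\sum\mu_\gamma\exp(uZ^2\theta)\gamma_0,\qquad
R_1=\sum\mu_\gamma u_1Z^e\theta\exp(uZ^2\theta)\gamma_0,\\
R_2=-\sum\mu_\gamma u^pZ^{p-1}\exp(uZ^2\theta)\gamma_0D .
\end{gather*}
Here the exponentials are truncated before the exponent $p-1$. To the same precision,
\[
R_2=\tau^{-1}T'D,\qquad\iota T\iota^{-1}=R_0-R_1-R_2,\qquad TD-DT=2\theta T^{(1)}+R_1-R_2 .
\]
For the last identity, note that the commutator with $D$ multiplies each term by its exponent of $Z$. These identities give
\[
4\theta T^{(1)}=2(TD-DT)-T+\iota T\iota^{-1}+4\tau^{-1}T'D .
\]
We apply this to $f$ and multiply by $\tau$. Using $Tf=0$ and \eqref{aux}, we find $4\tau\theta T^{(1)}f\equiv-\iota f$ modulo $W$. On the other hand, \eqref{T0l} and $\kappa_x=1$ give
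\[
12\,T\tau^pf=12\,T_{0,1}f\equiv\tau^2\theta T^{(1)}f\pmod{\tau\hK_5}.
\]
So $48\,T\tau^pf\equiv-\tau\iota f$ modulo $\tau W$. By Step 1, $T\tau^pf\notin\tau W$.

\smallskip
\emph{Step 3: conclusion.} We claim that the kernel of $J_1^2$ in $K_\m$ is $\cF_1\cap K_\m$. It contains this space, by Proposition \ref{J1}. If it were larger, it would contain some $F\notin\cF_1$ with $\m F\subset\cF_1$. Such an $F$ has $g(F)\le3$ and $J_1F\subset\cF_0$. By Theorem \ref{main}, its dominant code is $[0,1]$. So $F=\tau^pYF+F_2$ with $F_2\in\cF_2$. The form $YF$ is non-zero and killed by $\m$, so we may assume $YF=f$. The operator $T$ of Step 2 then gives $TF\notin\tau W$. This contradicts $TF\in\cF_0\subset\tau\hK_1$.

Thus $J_1^2$ and $J_2$ have the same kernel in $K_\m$. By the perfect pairing of Lemma \ref{dual}, they induce the same operators on every finite-dimensional submodule of $K_\m$. Apply Theorem \ref{main}.
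\end{proof}

\begin{coro}\label{honest}
Suppose moreover that $\cF_0\cap K_\m$ has dimension $1$. Then, for every non-zero $F\in K_\m$, the number $h(F)+1$ is the least $g$ such that
\[
(T_{n_1}-a_{n_1})\cdots(T_{n_g}-a_{n_g})F=0
\]
for all $n_1,\dots,n_g$ prime to $p$.

This applies to $f_0=\Delta$, with $N=1$, whenever $p\ge17$, $p\ne691$, and the representation modulo $p$ attached to $\Delta$ is wildly ramified at $p$.
\end{coro}

\begin{proof}
The hypothesis means that $J_1$ and $\m$ agree after localisation at $\m$. This gives the first assertion.

For the second, let $\Sigma_k$ be the Hecke module of forms of weight $k$ on the supersingular locus. We recall the following facts from \cite[\S7]{Ed} and \cite{Se2}. The module $\Sigma_k$ depends only on $k\bmod(p^2-1)$. One has $\Sigma_{pk}\simeq\Sigma_k$, and $\Sigma_{k+e}$ is the cyclotomic twist of $\Sigma_k$. For $1\le k\le e$, its composition factors come from the forms of weight $k$ and from a twist of the cusp forms of weight $e-k$.

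By the theorems of Deligne and Fontaine \cite[Th.~2.5, 2.6]{Ed}, wild ramification implies $a_p(\Delta)\ne0$. It also implies that a twist of $\m$ occurs in a weight $\le e$ only for the trivial twist and the weight $12$. So $\m$ occurs once in $\Sigma_{12}$, once in $\Sigma_{12p}$, and in no other $\Sigma_k$.

A non-zero $F\in\cF_0\cap K_\m$ has $w(F)\le p(p+2)$. Hence $w(F)$ is $12$, $12p$ or $p^2+11$. The first value is excluded by $a_p(\Delta)\ne0$. The last would give $\deg F\ge2p-10>p+2$, by \eqref{theta}. So $\cF_0\cap K_\m$ embeds in the line $(\Sigma_{12p})_\m$.
\end{proof}

\begin{small}
\noindent[The primes $17$ and $19$ are examples. They are ordinary for $\Delta$, and by \cite{Gr} tame ramification would produce a cusp form of level $1$ and weight $6$ or $8$.]
\end{small}

\subsection{Estimation of $g(F)$}

\begin{prop}\label{est}
Put $C=(p+2)^2/p$. For $n\ge0$ one has
\[
2\sqrt{n/p}\le h(n)\le\sqrt{C(n+1)}-3 .
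\]
Equality holds on the left for $n=p^{2i+1}$, and on the right for $n=p^{2i+1}-1$.
\end{prop}

\begin{proof}
The lower bound follows from $h(n)^2\ge\sum n_jh_j^2$ and $h_j^2\ge4p^{j-1}$.

We prove the upper bound by induction on $n$; the case $n=0$ is clear. Write $n=n'+mp^j$ with $n'<p^j$ and $0<m<p$. By \eqref{hj},
\[
(h(n)+3)^2-(h(n')+3)^2\le mh_j(2h_j+2h_{j+1}+mh_j).
\]
This is at most $(p+4)mp^j\le Cmp^j$, unless $j=2i$ and $m=p-1$. In that case put $r=p^{j+1}-1-n<p^j$. Then $h(r)\ge2r/p^i$ and $h(n)+3=(p+2)p^i-h(r)$. Therefore
\[
(h(n)+3)^2\le Cp^{j+1}-2(p+2)r\le C(n+1).
\]
The cases of equality follow from \eqref{hj}.
\end{proof}

\begin{coro}
For every non-zero $F\in K$ of filtration $k$,
\[
\frac2p\sqrt{\frac k{p+1}}-O(1)\le g(F)\le\frac{p+2}p\sqrt{\frac k{p+1}}+O(1),
\]
where the implied constants depend only on $p$. Both coefficients are best possible, for every $N$.
\end{coro}

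\begin{proof}
Let $n$ be the largest index such that some $\Phi_n*f$ occurs in $F$. By Lemma \ref{basic}(i), $k=pen+O(p^2)$. By Theorem \ref{main},
\[
h(n)+1\le g(F)\le\max_{n'\le n}h(n')+2 .
\]
Apply Proposition \ref{est}. The basis elements with $n=p^{2i+1}$ and $n=p^{2i+1}-1$ show that the coefficients are best possible.
\end{proof}

\end{document}
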